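\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\def\RR{\mathbb R}
\def\HH{\mathbb H}
\def\ts{{\mathcal T}(S)}
\def\L{{\mathcal L}}
\def\G{{\mathcal G}}
\def\B{{\mathcal B}}
\def\a{\alpha}
\def\b{\beta}
\def\g{\gamma}
\def\dd{\partial}
\def\Teich{Teichm\"uller }
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\sech}{sech}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\numberwithin{equation}{section}

\begin{document}
\title[Lines of minima with absolute constants]{Lengths and distances
along lines of minima, with absolute constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\nu^+$ and $\nu^-$ be measured laminations that fill a surface $S$
of finite type, and let $\L_t$ be the hyperbolic surface minimizing
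$e^tl(\nu^+)+e^{-t}l(\nu^-)$. We estimate the length of every closed
curve on $\L_t$, and we prove that the \Teich distance from $\L_s$ to
$\L_t$ is $|s-t|$ up to an additive constant. All constants are
independent of $S$. Choi, Rafi and Series had estimated the lengths of
the short curves and shown that $\L$ is a quasi-geodesic, with constants
depending on $S$. Our length estimates, and the upper bound on distance,
hold for the length minimizers of arbitrary geodesic currents.
\end{abstract}
\maketitle

\section{Introduction}

Let $\nu^+,\nu^-$ be measured laminations that fill a hyperbolizable
surface $S$, scaled so that $i(\nu^+,\nu^-)=1$. Put
$\nu^\pm_t=e^{\pm t}\nu^\pm$ and $\mu_t=\nu_t^++\nu_t^-$. These data
define two paths in the \Teich space $\ts$. On the \Teich geodesic $\G$,
the surface $\G_t$ carries a quadratic differential $q_t$ with foliations
$\nu^\pm_t$ \cite{GM}. On Kerckhoff's line of minima $\L$, the surface
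$\L_t$ minimizes the hyperbolic length of $\mu_t$ \cite{K92}.

Choi, Rafi and Series \cite[Theorem C]{CRS1} proved that if a simple
closed curve $\a$ is sufficiently short on $\L_t$, then
\begin{equation}\label{eq:crs}
1/l_{\L_t}(\a)\quad\text{is comparable to}\quad
\max\{D_t(\a),\sqrt{K_t(\a)}\}.
\end{equation}
Here $D_t(\a)$ measures the relative twisting of $\nu^\pm$ about $\a$.
The term $K_t(\a)$ is the larger of the $q_t$-sizes of the thick
components of $\G_t$ next to $\a$, divided by the $q_t$-length of $\a$.
They also compared the short curves of $\G_t$ and $\L_t$ and estimated the
distance between these surfaces. In \cite{CRS2} they deduced that $\L$ is
a quasi-geodesic. The constants in all these results depend on $S$.

In this paper we remove the dependence on $S$ from the length estimate,
extend it to all closed curves and all geodesic currents, and find the
sharp form of the quasi-geodesic theorem. Throughout, $f\asymp g$ means
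that $f/g$ lies between two \emph{absolute} positive constants, and $O(1)$
denotes a quantity bounded by an absolute constant.

Estimate~\eqref{eq:crs} is false with absolute constants, see
Section~\ref{sec:examples}. It becomes true when $K_t$ is replaced by a
quantity $R_t$ read directly from the laminations:

\begin{introthm}[Theorem~\ref{thm:shortL}]\label{A}
For every simple closed curve $\a$ and every $t$,
$$\max\Big\{1,\frac1{l_{\L_t}(\a)}\Big\}\asymp
\max\big\{1,D_t(\a),\sqrt{R_t(\a)}\big\}.$$
\end{introthm}

\noindent To define $R_t(\a)$, cut the circle at infinity into two arcs at
the endpoints of a lift of $\a$. A \emph{winding coordinate} is a function
$u$ that maps each arc homeomorphically onto $\RR$ and increases by $1$
under the deck transformation $\a$. Then
\begin{equation}\label{eq:R}
R_t(\a)=\frac1{i(\mu_t,\a)}\,\inf_u\int |u(a)-u(b)|^2\,d\mu_t(a,b),
\end{equation}
where the integral is over the leaves, modulo $\a$, whose endpoints $a,b$
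lie in the same arc.

\medskip

Our second result says that $\L$ fails to be a unit speed geodesic only by
an additive error. It also says that $\L_t$ minimizes
$\Ext(\nu^+)\Ext(\nu^-)$ up to an absolute factor; the exact minima of this
product are the points of $\G$ \cite{GM}.

\begin{introthm}[Theorem~\ref{thm:almost}]\label{B}
For all $s,t\in\RR$,
$$d_{\ts}(\L_s,\L_t)=|s-t|+O(1)\qquad\text{and}\qquad
\Ext_{\L_t}(\nu^\pm_t)\asymp1 .$$
\end{introthm}

\noindent The previous bounds were
$|s-t|/c-C\le d_{\ts}(\L_s,\L_t)\le c|s-t|+C$, with $c>1$ and $C$
depending on $S$ \cite{CRS2}. The additive error cannot be dropped, even on
the once-punctured torus.

\medskip

Most of the argument does not use that $\mu_t$ is a sum of two
laminations. Let $\mu$ be any geodesic current, and call $X\in\ts$ a
\emph{minimizer} of $\mu$ if it minimizes the length of $\mu$. In
Section~\ref{sec:lengths} we define numbers $\Lambda_\mu(\a)$ and
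$\Phi_\mu(\a)$ using only the measure $\mu$ and the action of $\a$ on the
circle at infinity.

\begin{introthm}[Theorems~\ref{thm:all} and~\ref{thm:short}]\label{C}
Let $X$ be a minimizer of $\mu$. For every primitive closed curve $\a$,
simple or not,
$$l_X(\a)\asymp\Lambda_\mu(\a)\qquad\text{and}\qquad
\max\{1,1/l_X(\a)\}\asymp\max\{1,\Phi_\mu(\a)\}.$$
\end{introthm}

\begin{introthm}[Theorem~\ref{thm:lip}]\label{D}
Let $X,X'$ be minimizers of currents $\mu,\mu'$. If $\mu'\le A\mu$ and
$\mu\le A'\mu'$ as measures, then
$$d_{\ts}(X,X')\le\tfrac12\log(AA')+O(1).$$
\end{introthm}

\noindent Theorem~\ref{B} shows that the factor $\frac12$ is optimal. We
make no attempt to optimize the other constants, and the distance estimates
say nothing about the infinitesimal speed of $\L$.

\medskip

The main tool is a positive function $h$ on $X$, the \emph{potential} of
$\mu$, to which a geodesic at distance $d$ contributes about $e^{-2d}$. We
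first turn the vanishing of the derivative of length into an identity on
the circle at infinity (Proposition~\ref{prop:balance}). This gives an
exact formula for $h$ along any geodesic, and shows that $\log h$ is
$1$-Lipschitz. Next we show that $X$ minimizes the potential \emph{at every
point}, up to an absolute factor, even among structures that are not
invariant under $\pi_1(S)$ (Theorem~\ref{thm:point}). So the potential at
the center of an ideal triangle can be computed from $\mu$ alone, and is
coarsely monotone in $\mu$. Theorems~\ref{A} and~\ref{C} follow from this.
For Theorem~\ref{D} we express extremal length as an $L^2$-norm and apply
Schur's test, with the two potentials as weights. No thick-thin
decomposition is needed, and this is why the topology of $S$ does not enter.

\medskip

Besides \cite{CRS1,CRS2}, the closest earlier work is that of Sapir
\cite{Sapir}, on the minimizers of filling currents constructed by Hensel
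and Sapir \cite{HS}. With constants depending on the closed surface $S$,
she characterized the short curves of $X$ and showed that $i(\mu,\cdot)$ is
coarsely proportional to $l_X$ on the simple closed curves in each thick
component. Proposition~\ref{prop:int} extends the latter comparison to all
closed curves, with absolute constants. Theorem~\ref{thm:point} is a
pointwise counterpart of \cite[Proposition 7.4]{CRS1}, where $\L_t$ is
shown to be coarsely minimal on each thick component.

The motivation for the potential comes from three-dimensional geometry. The
functions $v_I$ used below are the infinitesimal earthquakes along single
geodesics \cite{GHL}, and Proposition~\ref{prop:balance} is a form of
Kerckhoff's observation \cite{K92} that the infinitesimal earthquakes along
$\nu^\pm_t$ cancel at $\L_t$. Functions like $h$ arise from convex cores in
half-pipe geometry \cite{BF,Diaf} and from the convex surfaces in Minkowski
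space dual to balanced geodesic graphs \cite{FS}. We do not use these
interpretations in the proofs.

\medskip

Section~\ref{sec:prelim} fixes notation and background.
Section~\ref{sec:potential} studies the potential. Theorems~\ref{A}
and~\ref{C} are proved in Section~\ref{sec:lengths}, and Theorem~\ref{D} in
Section~\ref{sec:two}. In Section~\ref{sec:compare} we prove
Theorem~\ref{B} and give examples. Two computations in the hyperbolic plane
are left to the Appendix.

\section{Preliminaries}\label{sec:prelim}

The surface $S$ is orientable, hyperbolizable and of finite type. It may
have punctures, and is not the three-times punctured sphere. Closed curves
are non-trivial and non-peripheral. We put $\Gamma=\pi_1(S)$.

\subsection{Notation}
We write $f\lesssim g$ if $f\le Cg$ for an absolute constant $C$. The word
\emph{bounded}, applied to a distance, refers to an absolute bound. Unlike
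the symbol in \cite{CRS1}, our $\asymp$ allows no additive error.

\subsection{Geodesic currents}
For $X\in\ts$, the universal cover $\tilde X$ is a copy of $\HH^2$. The
circles at infinity of these covers are identified $\Gamma$-equivariantly
with a single circle $\dd$. A geodesic is determined by an unordered pair
of distinct points of $\dd$. A \emph{current} \cite{Bon} is a non-zero
$\Gamma$-invariant Radon measure $\mu$ on the space of geodesics. If $S$
has punctures, we require that the geodesics in its support project into a
compact subset of $S$. Closed curves, measured laminations, and their sums
are currents.

Given $X$, the product of $\mu$ with arclength is a measure $\hat\mu$ on
the pointed geodesics of $\tilde X$. It descends to the projective tangent
bundle of $X$, where its total mass is the length $l_X(\mu)$. The
intersection number $i(\mu,\eta)$ is the $\mu\times\eta$-mass of the set of
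crossing pairs of geodesics, modulo $\Gamma$. By \emph{unfolding} we mean
Fubini's theorem for $\Gamma$-invariant integrals taken modulo $\Gamma$.
For instance, if $f\ge0$ is invariant on $\tilde X\times\tilde X'$, then
$\int_X\int_{\tilde X'}f=\int_{X'}\int_{\tilde X}f$.

For a current $\eta$ and $x\in\tilde X$, put
$$m_\eta(x)=\eta\{\g: d(x,\g)\le1\}.$$
This function descends to $X$, where it has compact support and finite
supremum. If $f>0$ is a function on $X$ and $\log f$ is $1$-Lipschitz, then
unfolding and Fermi coordinates around each geodesic give
\begin{equation}\label{eq:fermi}
\int_X f\,m_\eta\,dA\asymp\int f\,d\hat\eta .
\end{equation}

A minimizer of $\mu$ exists and is unique if $\mu=\mu_t$ \cite{K92}, or if
$S$ is closed and $\mu$ is filling \cite{HS}. Our statements apply to any
minimizer.

\subsection{Extremal length}
For a simple closed curve $\zeta$ and a Borel function $\rho\ge0$ on $X$,
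let $L_\rho(\zeta)$ be the infimum of $\int\rho\,ds$ over closed curves
homotopic to $\zeta$. Then
$\Ext_X(\zeta)=\sup_\rho L_\rho(\zeta)^2/\int_X\rho^2dA$. Kerckhoff
\cite{K80} showed that $\Ext_X$ extends continuously to measured
laminations, homogeneously of degree two, and that
\begin{equation}\label{eq:kerck}
d_{\ts}(X,X')=\frac12\log\sup_\zeta\frac{\Ext_{X'}(\zeta)}{\Ext_X(\zeta)}.
\end{equation}
The supremum may be taken over simple closed curves or over measured
laminations. From \cite{GM} we use that, for every $X\in\ts$,
\begin{equation}\label{eq:GM}
\Ext_X(\nu^+_t)\Ext_X(\nu_t^-)\ge i(\nu^+,\nu^-)^2=1,
\qquad \Ext_{\G_t}(\nu_t^\pm)=1.
\end{equation}

\subsection{Visual angles}\label{sec:visual}
The \emph{angle} of an arc of $\dd\HH^2$ seen from $x$ is its length in a
disc model centered at $x$. Moving $x$ a distance $d$ changes angles by a
factor of at most $e^d$. If $\g$ has endpoints $a,b$ in this model and
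bounds an arc of angle $2\b$, then
\begin{equation}\label{eq:angle}
\tfrac12|a-b|=\sin\b=\sech d(x,\g).
\end{equation}
A \emph{triple} $T$ is a set of three points at infinity. Its
\emph{center} $o(T)$ is the point from which its three complementary arcs
have equal angles. The center is at distance $\frac12\log3<1$ from the
orthogonal projection of any point of $T$ to the geodesic joining the other
two.

\section{The potential of a minimizer}\label{sec:potential}

\subsection{The potential}
Let $\mu$ be any Radon measure on the geodesics of $\HH^2$. Given $x$, let
$2\b_\g\le\pi$ be the angle of the smaller arc bounded by $\g$. The
\emph{potential} of $\mu$ is
\begin{equation}\label{eq:h}
h_\mu(x)=\frac1\pi\int(1-\b_\g\cot\b_\g)\,d\mu(\g)
\asymp\int\sech^2d(x,\g)\,d\mu(\g).
\end{equation}
The comparison holds by \eqref{eq:angle}, because
\begin{equation}\label{eq:beta}
1-\b\cot\b\asymp\b^2\asymp\sin^2\b\qquad\text{for }0<\b\le2\pi/3.
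\end{equation}
It follows that
\begin{equation}\label{eq:basic}
\mu\{\g:d(x,\g)\le r\}\lesssim e^{2r}h_\mu(x),\qquad
h_\mu(y)\lesssim e^{2d(x,y)}h_\mu(x).
\end{equation}

For an open arc $I$ of the unit circle with endpoints $a,b$, define
$$v_I(\theta)=\frac{|e^{i\theta}-a|\,|e^{i\theta}-b|}{|a-b|}
\quad\text{if }e^{i\theta}\in I,\qquad v_I(\theta)=0\quad\text{otherwise}.$$
The following lemma is proved in the Appendix.

\begin{lemma}\label{lem:tent}
Let $I$ have angle $2\b$ and let $\g$ join its endpoints.
\begin{enumerate}
\item[(i)] The function $v_I$ is continuous, with maximum $\tan(\b/2)$ and
mean $(1-\b\cot\b)/\pi$.
\item[(ii)] If $\b\le\pi/2$ and $e^{i\theta}\in I$, then the ray from $0$
to $e^{i\theta}$ meets $\g$. If it does so at distance $s$ from $0$ and at
angle $\vartheta$, then $v_I(\theta)=e^{-s}\sin\vartheta$.
\item[(iii)] If $\phi_k=z^kdz^2$ with $k\ge0$, and $\dot\g$ is the
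hyperbolic unit tangent vector, then
$\int_\g\phi_k(\dot\g)\,ds=-\int_0^{2\pi}e^{i(k+2)\theta}v_I(\theta)\,d\theta$.
\end{enumerate}
\end{lemma}

For the rest of this section, $X$ is a minimizer of a current $\mu$, and
$h=h_\mu$ is the potential on $\tilde X$. It is positive and descends to
$X$.

\subsection{Differentiation of length}
The next proposition is the only place where minimality is used.

\begin{proposition}\label{prop:balance}
Identify $\tilde X$ with the unit disc. For each geodesic $\g$ choose,
in a Borel way, an open arc $I_\g$ bounded by its endpoints and of angle at
most $4\pi/3$. Put $V=\int v_{I_\g}\,d\mu(\g)$. Then there are numbers
$0\le V_1\le V_0<\infty$ and $\theta_0$ such that
$$V(\theta)=V_0+V_1\cos(\theta-\theta_0)\qquad\text{for every }\theta.$$
\end{proposition}

\begin{proof}
First, $V$ is finite and continuous. The geodesics with $d(0,\g)\le n$ have
finite mass, so their contribution is continuous by dominated convergence.
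If $d(0,\g)>n\ge1$, then $I_\g$ is the smaller arc by \eqref{eq:angle}. By
Lemma~\ref{lem:tent}(ii), such geodesics contribute at most
$(\sup m_\mu)\sum_{j\ge n}e^{-j}$ at every $\theta$. This tends to zero.

Let $g$ be the metric of $X$, and let $\phi$ be an integrable holomorphic
quadratic differential on $X$. The harmonic Beltrami differential of $\phi$
gives a smooth family $g_\tau$ of complete hyperbolic metrics,
quasiconformal to $g_0=g$, with $\dot g_0=2\operatorname{Re}\phi$
\cite{Ahl}. A $g$-geodesic in the universal cover has the same endpoints as
the corresponding $g_\tau$-geodesic. Nearest point projection therefore
maps the first onto the second, equivariantly and without increasing
$g_\tau$-length. Integrating over $\mu$ and using minimality, we get
$$l_X(\mu)\le l_{g_\tau}(\mu)\le\int|\dot\g|_{g_\tau}\,d\hat\mu ,$$
where $\hat\mu$ and $\dot\g$ are defined using $g$. Equality holds at
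$\tau=0$, so the derivative of the last integral vanishes there. That is,
$\int\operatorname{Re}\phi(\dot\g)\,d\hat\mu=0$. Applying this to $i\phi$
as well gives $\int\phi(\dot\g)\,d\hat\mu=0$.

Take $\phi$ to be the Poincar\'e series of $\phi_k$ and unfold. This is
legitimate because $|\phi_k(\dot\g)|\lesssim e^{-2d(0,x)}$ at the point
$x$, the function $e^{-2d(0,x)}$ is integrable on $\HH^2$, and
$\sup m_\mu<\infty$. By Lemma~\ref{lem:tent}(iii),
$$0=\int\!\!\int_\g\phi_k(\dot\g)\,ds\,d\mu(\g)
=-\int_0^{2\pi}e^{i(k+2)\theta}V(\theta)\,d\theta\qquad(k\ge0).$$
Since $V$ is real and continuous, it is a trigonometric polynomial of
degree at most one. Since $V\ge0$, we have $V_1\le V_0$.
\end{proof}

\subsection{The potential along a geodesic}
Let $c$ be a geodesic of $\tilde X$ parametrized by arclength. If $\g$
crosses $c$, we write $\g\pitchfork c$, and denote the crossing point by
$c(s_\g)$ and the angle by $\vartheta_\g$.

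\begin{proposition}\label{prop:green}
For every geodesic $c$ and every $s$,
\begin{equation}\label{eq:green}
h(c(s))=\frac12\int_{\g\pitchfork c}e^{-|s-s_\g|}\sin\vartheta_\g\,d\mu(\g).
\end{equation}
In particular, $\log h$ is $1$-Lipschitz.
\end{proposition}

\begin{proof}
Place $c(s)$ at the origin, so that $c$ has endpoints $\pm e^{i\theta}$.
Choose each $I_\g$ of angle at most $\pi$. By Lemma~\ref{lem:tent}(i) and
Proposition~\ref{prop:balance},
$$h(0)=V_0=\tfrac12\big(V(\theta)+V(\theta+\pi)\big).$$
The arc $I_\g$ contains exactly one endpoint of $c$ if $\g\pitchfork c$,
and none otherwise. Lemma~\ref{lem:tent}(ii) now gives \eqref{eq:green}.
\end{proof}

\begin{proposition}\label{prop:int}
For every current $\eta$ we have
$\int h\,d\hat\eta\le i(\mu,\eta)\lesssim\int h\,d\hat\eta$. In particular,
for every primitive closed geodesic $\a$,
$$\int_\a h\,ds\le i(\mu,\a)\lesssim\int_\a h\,ds .$$
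\end{proposition}

\begin{proof}
Integrate \eqref{eq:green} against $\hat\eta$ and unfold. As
$\frac12\int e^{-|s|}ds=1$, the result is the integral of $\sin\vartheta$
over the crossing pairs modulo $\Gamma$. This is at most $i(\mu,\eta)$. For
the other inequality, note that $d(c(s),\g)\le|s-s_\g|$. Hence
$h(c(s))\gtrsim\int_{\g\pitchfork c}e^{-2|s-s_\g|}d\mu$ by \eqref{eq:h},
and we integrate in the same way.
\end{proof}

We also need a version for segments. If $J$ is a compact segment of $c$,
let $\B(J)$ be the set of geodesics that cross $c$ and whose two endpoints
both project orthogonally into $J$.

\begin{lemma}\label{lem:neck}
If $J$ has endpoints $z_1,z_2$, then
$$\int_Jh\,ds\lesssim\mu(\B(J))+h(z_1)+h(z_2).$$
\end{lemma}

\begin{proof}
Integrate \eqref{eq:green} over $J$. The geodesics crossing $c$ before
$z_1$ contribute at most $h(z_1)$, again by \eqref{eq:green}. Those
crossing after $z_2$ contribute at most $h(z_2)$. Those crossing in $J$
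contribute at most their mass.

Use the upper half-plane with $J=[i,ie^r]$. A geodesic crossing in $J$ has
endpoints $-a<0<b$ with $1\le ab\le e^{2r}$. It belongs to $\B(J)$ unless
$\min(a,b)<1$ or $\max(a,b)>e^r$. In the first case $\max(a,b)>1$, so both
arcs bounded by the geodesic have angle at least $\pi/2$ seen from $i$. The
geodesic is then at bounded distance from $i$. In the second case it is
likewise at bounded distance from $ie^r$. By \eqref{eq:basic}, these
exceptions have mass $\lesssim h(z_1)+h(z_2)$.
\end{proof}

\subsection{Minimality at every point}
For a triple $T\subset\dd$, define
$$\kappa_\mu(T)=\inf_F\int|F(a)-F(b)|^2\,d\mu(a,b).$$
The infimum is over all homeomorphisms $F$ from $\dd$ to the unit circle
that take $T$ to the cube roots of unity. No equivariance is required. The
number $\kappa_\mu(T)$ involves no metric on $S$, and
\begin{equation}\label{eq:mono}
\mu'\le A\mu\quad\text{implies}\quad\kappa_{\mu'}\le A\kappa_\mu .
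\end{equation}
By \eqref{eq:angle} and \eqref{eq:h}, every homeomorphism
$F\colon\dd\to\dd\HH^2$ satisfies
\begin{equation}\label{eq:anyF}
h_{F_*\mu}\big(o(F(T))\big)\gtrsim\kappa_\mu(T).
\end{equation}

\begin{theorem}\label{thm:point}
For every triple $T$, with center $o(T)$ in $\tilde X$, we have
$$h(o(T))\asymp\kappa_\mu(T).$$
\end{theorem}

\begin{proof}
Identify $\tilde X$ with the disc so that $T$ consists of the cube roots of
unity. Taking $F$ to be the identity gives $\kappa_\mu(T)\lesssim h(0)$.

Now let $F$ be any homeomorphism of the circle preserving $T$. Call the
three arcs of $S^1\setminus T$ \emph{thirds}. For each $\g$, one of the two
closed arcs bounded by its endpoints contains two points of $T$, and hence
a third. Let $I_\g$ be the complement of such an arc. Then $I_\g$ and
$F(I_\g)$ each miss a third, so their angles $2\b_\g$ and $2\b'_\g$ are at
most $4\pi/3$. Put
$$E=\int\b_\g^2\,d\mu,\qquad E'=\int(\b'_\g)^2\,d\mu .$$
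By \eqref{eq:angle}, \eqref{eq:beta} and Lemma~\ref{lem:tent}(i), the
function $V$ of Proposition~\ref{prop:balance} has mean
$V_0\asymp E\asymp h(0)$, while $E'\asymp\int|F(a)-F(b)|^2d\mu$.

Let $\lambda$ be the pullback of arclength by $F$. We have $V\ge V_0/2$ on
the arc $|\theta-\theta_0|\le2\pi/3$. This arc contains a third, and every
third has $\lambda$-measure $2\pi/3$. Therefore
$$E\lesssim\int V\,d\lambda
\le\int\tan(\b_\g/2)\,\lambda(I_\g)\,d\mu(\g)
\lesssim\int\b_\g\b'_\g\,d\mu\le\sqrt{EE'} .$$
Since $0<E<\infty$, we conclude that $E\lesssim E'$.
\end{proof}

The measure $\lambda$ may be singular. This is why we needed
Proposition~\ref{prop:balance} for every $\theta$, and not just for almost
every $\theta$.

\section{Lengths of curves on a minimizer}\label{sec:lengths}

In this section we prove Theorems~\ref{C} and~\ref{A}. Let $X$ be a
minimizer of $\mu$ and let $\a\in\Gamma$ represent a primitive closed
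curve. Denote its repelling and attracting fixed points by $\a^-,\a^+$, its
axis in $\tilde X$ by $c$, and the two arcs of $\dd\setminus\{\a^\pm\}$ by
$U,U'$. Note that $i(\mu,\a)>0$ by Proposition~\ref{prop:int}.

\subsection{Arbitrary closed curves}
For $\xi\in U$, put $\kappa(\xi)=\kappa_\mu(\{\a^-,\a^+,\xi\})$. For a
compact interval $B\subset U$, put
$$N(B)=\frac{\mu(B\times U')+\sup_B\kappa}{\inf_B\kappa},$$
where $B\times U'$ is the set of geodesics joining $B$ to $U'$. Define
$$\Lambda_\mu(\a)=\inf\ \frac1n\sum_jN(B_j).$$
The infimum is over $n\ge1$, $\xi\in U$, and subdivisions of
$[\xi,\a^n\xi]$ into finitely many intervals $B_j$.

\begin{theorem}\label{thm:all}
We have $l_X(\a)\asymp\Lambda_\mu(\a)$.
\end{theorem}

\begin{proof}
Orthogonal projection $p\colon U\to c$ is a homeomorphism, and
$\kappa(\xi)\asymp h(p(\xi))$ by Theorem~\ref{thm:point}. Let $J=p(B)$.
Since $\B(J)\subset B\times U'$, Lemma~\ref{lem:neck} gives
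$|J|\lesssim N(B)$. Summing over a subdivision yields
$l_X(\a)\lesssim\Lambda_\mu(\a)$.

Seen from $p(\xi)$, the point $\xi$ is at angle at least $\pi/2$ from every
point of $U'$. So every geodesic in $B\times U'$ is at bounded distance
from $J$. If $|J|\le1$, it follows from \eqref{eq:basic} that
$N(B)\lesssim1$. Choose $n$ with $n\,l_X(\a)\ge1$, and subdivide
$[\xi,\a^n\xi]$ into at most $2n\,l_X(\a)$ intervals with $|J|\le1$. This
gives $\Lambda_\mu(\a)\lesssim l_X(\a)$.
\end{proof}

\subsection{Short curves}
For short curves there is a more convenient formula. Let $w$ be the
$\mu$-mass of the axis of $\a$. Let $\Omega_\a$ be the set of geodesics
with both endpoints in $U\cup U'$, modulo $\a$. A geodesic in $\Omega_\a$
is \emph{crossing} if it joins $U$ to $U'$, and \emph{returning} otherwise.
The crossing geodesics have total mass $i(\mu,\a)$. The geodesics with
exactly one endpoint in $\{\a^\pm\}$ have mass zero. Indeed, those whose
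other endpoint lies in a given fundamental interval have infinitely many
disjoint translates in a compact set.

Given a winding coordinate $u\colon U\cup U'\to\RR$ and $\g\in\Omega_\a$
with endpoints $a,b$, put $n_u(\g)=|u(a)-u(b)|$. For $L>0$ define
$$\Phi(u,L)=L+\frac1{i(\mu,\a)}
\Big(w+\int_{\Omega_\a}\frac{n_u^2}{n_u+L}\,d\mu\Big),
\qquad\Phi_\mu(\a)=\inf_{u,L}\Phi(u,L).$$
We need the following computation, which is done in the Appendix.

\begin{lemma}\label{lem:integral}
In the upper half-plane, let $\g$ have endpoints $a,b\in\RR\setminus\{0\}$
and put $\delta=\big|\log|a/b|\big|$. Then
$$\int_\RR\sech^2d(ie^s,\g)\,ds\asymp
\begin{cases}\delta^2/(1+\delta)&\text{if }ab>0,\\
1+\delta^2/(1+\delta)&\text{if }ab<0.\end{cases}$$
\end{lemma}

\begin{theorem}\label{thm:short}
Put $l=l_X(\a)$. Then $e^{-l/2}\lesssim l\,\Phi_\mu(\a)\lesssim1$.
Consequently $\max\{1,1/l\}\asymp\max\{1,\Phi_\mu(\a)\}$.
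\end{theorem}

\begin{proof}
Given $u$ and $L$, define a homeomorphism
$F\colon\dd\to\RR\cup\{\infty\}$ by $F=e^{u/L}$ on $U$ and $F=-e^{u/L}$ on
$U'$, with $F(\a^-)=0$ and $F(\a^+)=\infty$. It conjugates $\a$ to
$z\mapsto e^{1/L}z$. Unfold the mean of $h_{F_*\mu}$ over one period of the
imaginary axis, and apply Lemma~\ref{lem:integral} with $\delta=n_u/L$:
\begin{equation}\label{eq:mean}
\begin{split}
L\int_0^{1/L}h_{F_*\mu}(ie^s)\,ds
&\asymp w+L\int_{\Omega_\a}\int_\RR\sech^2d(ie^s,F\g)\,ds\,d\mu\\
&\asymp i(\mu,\a)\,\Phi(u,L).
\end{split}
\end{equation}

For the upper bound, let $L=1/l$ and let $u$ be the position of the
orthogonal projection to $c$, divided by $l$. Then $F$ is the boundary map
of an isometry. By Proposition~\ref{prop:int}, the left side of
\eqref{eq:mean} is at most $i(\mu,\a)/l$. Hence $l\,\Phi_\mu(\a)\lesssim1$.

For the lower bound, let $u,L$ be arbitrary. The triple
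$T_s=F^{-1}\{0,\infty,e^s\}$ contains $\a^\pm$, so its center in
$\tilde X$ is within distance $1$ of $c$. Likewise the center of $F(T_s)$
is within distance $1$ of $ie^s$. By \eqref{eq:basic}, \eqref{eq:anyF} and
Theorem~\ref{thm:point},
$$h_{F_*\mu}(ie^s)\gtrsim\kappa_\mu(T_s)\gtrsim\min_ch .$$
Since $\log h$ is $1$-Lipschitz, Proposition~\ref{prop:int} gives
\begin{equation}\label{eq:minh}
\min_ch\ge\frac{e^{-l/2}}l\int_\a h\,ds\gtrsim\frac{e^{-l/2}}l\,i(\mu,\a).
\end{equation}
Now \eqref{eq:mean} shows that $\Phi(u,L)\gtrsim e^{-l/2}/l$. The last
assertion follows by treating $l\le1$ and $l\ge1$ separately.
\end{proof}

As a by-product, a minimizer of a closed curve with $n$ self-intersections
has systole $\gtrsim1/n$. This is the order suggested by Basmajian, Mondal
and Parlier \cite{BMP}. It follows from:

\begin{corollary}
If $l_X(\a)\le1$, then $l_X(\a)\,i(\mu,\mu)\gtrsim i(\mu,\a)^2$.
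\end{corollary}

\begin{proof}
By the collar lemma, the $1$-neighborhood of $\a$ is an embedded annulus.
Its $\hat\mu$-mass is at least $2\,i(\mu,\a)$, and on it
$h\gtrsim i(\mu,\a)/l_X(\a)$ by \eqref{eq:minh}. Apply
Proposition~\ref{prop:int} with $\eta=\mu$.
\end{proof}

\subsection{Short curves along lines of minima}
Now let $\mu=\mu_t$ and let $\a$ be simple. For a crossing geodesic with
endpoints $a\in U$ and $b\in U'$, put $\tau_u(\g)=u(a)-u(b)$. The leaves of
a lamination and their translates by $\a$ do not cross each other. This has
two consequences: returning leaves have $n_u\le1$, and $\tau_u$ varies by
at most $1$ over the crossing leaves of one lamination. Also, the
difference of two winding coordinates varies by at most $1$ on each of
$U,U'$.

Suppose that both $\nu^+$ and $\nu^-$ cross $\a$, and pick crossing leaves
$\g^\pm$ of $\nu^\pm$. By these remarks, the number
$$d_\a=|\tau_u(\g^+)-\tau_u(\g^-)|$$
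is independent of all choices up to $O(1)$. Taking $u$ from a hyperbolic
metric shows that, up to $O(1)$, it is the relative twisting
$d_\a(\nu^+,\nu^-)$ of \cite{CRS1}. Let $t_\a$ be the time at which
$i(\nu_t^+,\a)=i(\nu^-_t,\a)$. As in \cite{CRS1}, put
$$D_t(\a)=e^{-2|t-t_\a|}d_\a .$$
If only one of the laminations crosses $\a$, put $D_t(\a)=w/i(\mu_t,\a)$,
where $w$ is the weight of $\a$ in $\mu_t$. Recall that $R_t(\a)$ was
defined in \eqref{eq:R}.

\begin{theorem}\label{thm:shortL}
For every simple closed curve $\a$,
$$\max\{1,1/l_{\L_t}(\a)\}\asymp\max\{1,D_t(\a),\sqrt{R_t(\a)}\}.$$
\end{theorem}

\begin{proof}
Write $D,R,\Phi$ for $D_t(\a),R_t(\a),\Phi_{\mu_t}(\a)$. By
Theorem~\ref{thm:short}, we must show that $1+\Phi\asymp1+D+\sqrt R$. If
both laminations cross $\a$, then $w=0$. In that case put
$\omega=e^{-2|t-t_\a|}$; the lamination with the smaller intersection
number carries a fraction between $\omega/2$ and $\omega$ of the crossing
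mass.

For the upper bound, choose $u$ so that the returning leaves satisfy
$\int n_u^2\,d\mu_t\le(R+1)\,i(\mu_t,\a)$. Adding a constant to $u$ on $U'$
does not change this integral. We may therefore assume that $n_u\le1$ on
the crossing leaves of the lamination with the larger intersection number.
On the crossing leaves of the other lamination, if there are any,
$n_u\le d_\a+O(1)$. Take $L=1+\sqrt R$. Bound $n_u^2/(n_u+L)$ by $n_u$ on
crossing leaves and by $n_u^2/L$ on returning leaves. Then
$$\Phi(u,L)\le L+D+O(1)+(R+1)/L\lesssim1+D+\sqrt R .$$

For the lower bound, let $u,L$ be arbitrary. Returning leaves have
$n_u\le1$, so
$$1+\Phi(u,L)\ge(1+L)+\frac R{1+L}\ge2\sqrt R .$$
If only one lamination crosses $\a$, then $\Phi(u,L)\ge D$ by definition.
Suppose that both do. If $d_\a=O(1)$, then $D=O(1)$. Otherwise one of the
laminations has $n_u\ge d_\a/3$ on all of its crossing leaves, and
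$$\Phi(u,L)\ge L+\frac\omega2\cdot\frac{(d_\a/3)^2}{d_\a/3+L}
\ge\frac{\omega\,d_\a}{12}=\frac D{12}.$$
For the last inequality, use the first term if $L\ge d_\a/3$ and the second
term otherwise.
\end{proof}

\section{Comparing two minimizers}\label{sec:two}

In this section we prove Theorem~\ref{D}. We need an estimate of extremal
length whose constants, unlike those in Minsky's estimates \cite{Min}, do
not depend on $S$.

\subsection{Extremal length estimates}
The lower bound in the next lemma uses an argument of Gehring--Hayman type
\cite{GH}: hyperbolic geodesics are nearly shortest for a slowly varying
conformal factor.

\begin{lemma}\label{lem:ext}
For every $X\in\ts$ and every simple closed curve $\zeta$,
$$\Ext_X(\zeta)\asymp\int_Xm_\zeta^2\,dA .$$
For every measured lamination $\nu$, we have
$\Ext_X(\nu)\lesssim\int_Xm_\nu^2\,dA$.
\end{lemma}

\begin{proof}
Write $m=m_\zeta$, and use $L^2$-norms on $X$. In the annular cover of
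$\zeta$, let $\zeta_r$ be the curve at signed distance $r$ from the closed
geodesic. For any $\rho$,
$$2L_\rho(\zeta)\le\int_{-1}^1\int_{\zeta_r}\rho\,ds\,dr
=\int_X\rho\,m\,dA\le\|\rho\|\,\|m\| .$$
Hence $\Ext_X(\zeta)\le\|m\|^2/4$.

For the reverse inequality, define an invariant function $\rho$ by
$$\rho(x)^2=\int_{\tilde X}e^{-2d(x,y)}m(y)^2\,dA(y).$$
Then $\log\rho$ is $1$-Lipschitz, and $\|\rho\|\asymp\|m\|$ by unfolding. A
geodesic within distance $1$ of $x$ is within distance $1$ of every point
of some unit ball contained in $B(x,2)$. Therefore
$m(x)\lesssim\int_{B(x,2)}m\,dA\lesssim\rho(x)$. By \eqref{eq:fermi}, the
integral of $\rho$ along the geodesic satisfies
$$\int_\zeta\rho\,ds\asymp\int_X\rho\,m\,dA\gtrsim\|m\|^2 .$$
Lift any curve homotopic to $\zeta$ to the annular cover and project it
onto the closed geodesic. At distance $r$, the projection divides length by
at least $\cosh r$ and multiplies $\rho$ by at most $e^r\le2\cosh r$. Thus
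$L_\rho(\zeta)\ge\frac12\int_\zeta\rho\,ds$, and
$\Ext_X(\zeta)\gtrsim\|m\|^4/\|\rho\|^2\asymp\|m\|^2$.

Finally, let weighted simple closed curves $\nu_n$ converge to $\nu$. The
functions $m_{\nu_n}$ have a common upper bound and are supported in a
common compact subset of $X$. Also $\limsup m_{\nu_n}\le m_\nu$ pointwise,
since the geodesics meeting a closed ball form a compact set. The last
assertion follows from Fatou's lemma and the continuity of $\Ext_X$.
\end{proof}

\subsection{Correspondence between the universal covers}
Let $X,X'$ be minimizers of $\mu,\mu'$, with potentials $h,h'$. Denote the
centers of a triple $T$ in $\tilde X$ and $\tilde X'$ by $o(T)$ and
$o'(T)$. For $x\in\tilde X$ and $x'\in\tilde X'$, write $x\sim x'$ if there
is a triple $T$ with
$$d(x,o(T))<2\qquad\text{and}\qquad d(x',o'(T))<2 .$$
This relation is open and $\Gamma$-invariant.

\begin{proposition}\label{prop:schur}
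If $\mu'\le A\mu$, then for every $x\in\tilde X$,
$$\int_{\{x':\,x\sim x'\}}h'\,dA\lesssim A\,h(x).$$
\end{proposition}

\begin{proof}
Let $\Xi\subset\dd$ consist of $100$ points that are equally spaced as seen
from $x$. For distinct $p,q\in\Xi$, consider the geodesic $pq$ in
$\tilde X'$. Let $J_{pq}$ be its smallest segment containing the orthogonal
projections of the other $98$ points.

We first show that if $x\sim x'$, then $x'$ is at bounded distance from
some $J_{pq}$. Let $T$ be as in the definition of $\sim$ and put $y=o'(T)$.
Seen from $x$, each arc of $\dd\setminus T$ has angle at least
$2\pi e^{-2}/3$, so it contains at least two points of $\Xi$. Seen from
$y$, an arc of angle less than $2\pi/3$ misses one of these three arcs.
Hence
\begin{itemize}
\item[$(*)$] any arc of angle less than $2\pi/3$ seen from $y$ omits at
least two points of $\Xi$.
\end{itemize}
In particular, some $p,q\in\Xi$ are at angle at least $\pi/4$ seen from
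$y$. The projection $z$ of $y$ to $pq$ is then at bounded distance from
$y$. Suppose that $z$ lies at distance $r>0$ from $J_{pq}$, say on the side
of $q$. Then all of $\Xi\setminus\{q\}$ lies in an arc about $p$ whose
angle is $\lesssim e^{-r}$ seen from $z$, and hence also seen from $y$. By
$(*)$, $r$ is bounded, as required.

Now fix $J=J_{pq}$. Its endpoints $z_1,z_2$, listed from $p$ towards $q$,
are the projections of points $\xi_1,\xi_2\in\Xi\setminus\{p,q\}$. Every
triple in $\Xi$ has its center in $\tilde X$ at bounded distance from $x$.
So Theorem~\ref{thm:point}, applied to both currents, and \eqref{eq:mono}
give
$$h'(z_j)\asymp\kappa_{\mu'}(\{p,q,\xi_j\})
\le A\,\kappa_\mu(\{p,q,\xi_j\})\asymp A\,h(x).$$
If $\g\in\B(J)$, then one of the closed arcs bounded by its endpoints
contains $p$ and $\xi_1$, and the other contains $q$ and $\xi_2$. Both arcs
have angle at least $2\pi/100$ seen from $x$. Thus in $\tilde X$ the
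geodesic $\g$ is at bounded distance from $x$. By \eqref{eq:basic},
$$\mu'(\B(J))\le A\,\mu(\B(J))\lesssim A\,h(x).$$
Lemma~\ref{lem:neck} now gives $\int_Jh'\,ds\lesssim A\,h(x)$.

Since $\log h'$ is $1$-Lipschitz, the integral of $h'$ over a bounded
neighborhood of $J$ is
$\lesssim\int_Jh'\,ds+h'(z_1)+h'(z_2)\lesssim A\,h(x)$. Summing over the
pairs $p,q$ completes the proof.
\end{proof}

\subsection{\Teich distance}

\begin{theorem}\label{thm:lip}
If $\mu'\le A\mu$ and $\mu\le A'\mu'$, then
$d_{\ts}(X,X')\le\frac12\log(AA')+O(1)$.
\end{theorem}

\begin{proof}
Let $\zeta$ be a simple closed curve, and let $m,m'$ be the functions
$m_\zeta$ on $\tilde X,\tilde X'$. We claim that
\begin{equation}\label{eq:transfer}
m'(x')\lesssim\int_{\{x:\,x\sim x'\}}m\,dA .
\end{equation}
Suppose that a lift $\g$ of $\zeta$ is within distance $1$ of $x'$ in
$\tilde X'$. Choose $\xi\in\dd$ with the same projection to $\g$ as $x'$.
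Let $T$ consist of $\xi$ and the endpoints of $\g$, so that
$d(x',o'(T))<2$. Let $z$ be the projection of $\xi$ to $\g$ in $\tilde X$.
Every $x\in B(z,1)$ satisfies both $x\sim x'$ and $d(x,\g)\le1$. So $\g$
contributes at least the area of a unit ball to the integral in
\eqref{eq:transfer}. This proves the claim.

Apply the Cauchy--Schwarz inequality to \eqref{eq:transfer}, and use
Proposition~\ref{prop:schur} with $X$ and $X'$ interchanged:
$$m'(x')^2\lesssim\int_{x\sim x'}h\,dA\int_{x\sim x'}\frac{m^2}h\,dA
\lesssim A'h'(x')\int_{x\sim x'}\frac{m^2}h\,dA .$$
Integrate over $X'$, unfold, and use Proposition~\ref{prop:schur} again:
$$\int_{X'}(m')^2\,dA\lesssim
A'\int_X\frac{m(x)^2}{h(x)}\Big(\int_{\{x':\,x\sim x'\}}h'\,dA\Big)dA(x)
\lesssim AA'\int_Xm^2\,dA .$$
By Lemma~\ref{lem:ext}, $\Ext_{X'}(\zeta)\lesssim AA'\Ext_X(\zeta)$. The
theorem follows from \eqref{eq:kerck}.
\end{proof}

\section{Comparing $\L_t$ and $\G_t$}\label{sec:compare}

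\subsection{Distance along a line of minima}

\begin{theorem}\label{thm:almost}
For all $s,t\in\RR$ we have $\Ext_{\L_t}(\nu^\pm_t)\asymp1$ and
$$d_{\ts}(\L_s,\L_t)=|s-t|+O(1),\qquad
d_{\ts}(\G_s,\L_t)\ge|s-t|-O(1).$$
\end{theorem}

\begin{proof}
Let $\mu=\mu_t$ and let $h$ be its potential on $X=\L_t$. By
\eqref{eq:basic}, $m_{\nu_t^\pm}\le m_\mu\lesssim h$.
Lemma~\ref{lem:ext}, Equation~\eqref{eq:fermi} and
Proposition~\ref{prop:int} give
$$\Ext_X(\nu_t^\pm)\lesssim\int_Xh\,m_\mu\,dA\asymp\int h\,d\hat\mu
\le i(\mu,\mu)=2 .$$
The matching lower bounds follow from \eqref{eq:GM}. Thus
$\Ext_{\L_t}(\nu^\pm)\asymp e^{\mp2t}$, while
$\Ext_{\G_s}(\nu^\pm)=e^{\mp2s}$. Using $\nu^+$ and $\nu^-$ in
\eqref{eq:kerck} gives both lower bounds on distance. For the upper bound,
apply Theorem~\ref{thm:lip} to $\mu_s,\mu_t$ with $A=A'=e^{|s-t|}$.
\end{proof}

In particular, reparametrizing $\G$ cannot bring it much closer to $\L$:

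\begin{corollary}
For every $t$,
$$d_{\ts}(\G_t,\L_t)\le2\inf_sd_{\ts}(\G_s,\L_t)+O(1).$$
\end{corollary}

\begin{proof}
We have $d_{\ts}(\G_t,\L_t)\le|s-t|+d_{\ts}(\G_s,\L_t)$, and
Theorem~\ref{thm:almost} bounds $|s-t|$.
\end{proof}

\subsection{Examples}\label{sec:examples}
We first show that the additive error in Theorem~\ref{B} is needed. Let
$\nu^\pm$ be simple closed curves meeting once on the once-punctured torus,
with lengths $l^\pm$. A reflection preserves both curves, so by uniqueness
$\L_t$ is a rectangular torus. On such tori
$\sinh(l^+/2)\sinh(l^-/2)=1$. Minimizing $e^tl^++e^{-t}l^-$ under this
constraint gives $\sinh(l^+/2)=e^{-2t}$. The torus $\L_0$ is square, and
$\Ext_{\L_t}(\nu^+)\sim l^+/\pi$ as $t\to\infty$ \cite{Mas}. Hence
$$d_{\ts}(\L_0,\L_t)=t+\tfrac12\log(\pi/2)+o(1).$$

\medskip

Next we show that Theorems A, C and D of \cite{CRS1} do not hold with
absolute constants. We start from the genus two example in
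\cite[Section 7.6]{CRS1}, where two flat square tori are glued along a slit
of small length $\varepsilon$. The separating curve $\a$ has flat length
$2\varepsilon$, and it is shown there that
$$l_{\G_0}(\a)\asymp1/\log(1/\varepsilon),\qquad
l_{\L_0}(\a)\asymp\sqrt\varepsilon,$$
so that $d_{\ts}(\G_0,\L_0)\to\infty$ as $\varepsilon\to0$. Closed curves
that are not powers of $\a$ have flat length bounded below. By \cite{Mas}
and the collar lemma, their $\G_0$-lengths are also bounded below.

Choose standard generators $a_1,b_1,a_2,b_2$ of $\Gamma$ with
$\a=[a_1,b_1]$. Let $x,y$ be the standard generators of the Heisenberg
group over $\mathbb Z/k$, where $k\ge2$. Send $a_1,b_2$ to $x$ and
$b_1,a_2$ to $y$. In the resulting regular cover, each lift $\tilde\a$ of
$\a$ has degree $k$. The \Teich geodesic lifts to the cover, and \Teich
distances are preserved. The line of minima also lifts, because the unique
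minimizer upstairs is invariant under the deck group. In the cover,
$$l_{\G_0}(\tilde\a)\asymp k/\log(1/\varepsilon),\qquad
l_{\L_0}(\tilde\a)\asymp k\sqrt\varepsilon .$$

Fix $k$ and let $\varepsilon\to0$. In the lifted flat metric, $\tilde\a$
has length $2k\varepsilon$, while the non-peripheral curves in the adjacent
thick components have length bounded below. Thus
$K_0(\tilde\a)\gtrsim1/(k\varepsilon)$, and
$$l_{\L_0}(\tilde\a)\sqrt{K_0(\tilde\a)}\gtrsim\sqrt k .$$
So the multiplicative constant in \eqref{eq:crs} must grow with $k$.

Now take $k=\lceil\varepsilon^{-1/4}\rceil$. As $\varepsilon\to0$, the
curve $\tilde\a$ becomes arbitrarily short on $\L_0$ and arbitrarily long
on $\G_0$. The systole of $\G_0$ stays bounded below, yet the distance from
$\G_0$ to $\L_0$ tends to infinity. Hence the coincidence of short curves,
and the distance formula in terms of the short curves of $\G_t$, both
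require constants that depend on $S$.

\section{Appendix}

Here are the two computations postponed above.

\begin{proof}[Proof of Lemma~\ref{lem:tent}]
(i) After a rotation, $I=\{e^{i\theta}:|\theta|<\b\}$. On $I$ we then have
$v_I(\theta)=(\cos\theta-\cos\b)/\sin\b$, which gives the maximum and the
mean.

(ii) Pass to the upper half-plane, sending $0$ to $i$ and $e^{i\theta}$ to
$\infty$. Let $a<0<b$ be the new endpoints of $\g$. The chordal distance
between $\xi,\eta\in\RR$ becomes
$2|\xi-\eta|/\sqrt{(1+\xi^2)(1+\eta^2)}$, so $v_I(\theta)=2/(b-a)$. The
geodesic meets the imaginary axis at height $e^s=\sqrt{|ab|}$, at an angle
with $\sin\vartheta=2\sqrt{|ab|}/(b-a)$. The formula follows.

(iii) Label the endpoints so that $I$ runs counterclockwise from $a$ to
$b$. The vector field $W(z)=(z-a)(z-b)/(a-b)$ generates the unit speed
translation along $\g$ from $a$ to $b$. On $\g$ we therefore have
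$\dot\g=W$ and $ds=dz/W$, so
$$\int_\g\phi_k(\dot\g)\,ds=\int_a^bz^kW(z)\,dz .$$
The integrand is a polynomial, so we may integrate along $I$ instead. There
$W=iz\,v_I$ and $dz=iz\,d\theta$, which gives the result.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:integral}]
By \eqref{eq:angle} and the formula for chordal distance above,
$$\sech^2d(iy,\g)=\frac{y^2(a-b)^2}{(a^2+y^2)(b^2+y^2)} .$$
Its integral against $dy/y$ over $(0,\infty)$ is
$\frac{a-b}{a+b}\log|a/b|$, interpreted as $2$ when $a=-b$. This equals
$\delta\tanh(\delta/2)$ if $ab>0$, and $\delta\coth(\delta/2)$ if $ab<0$.
The first is comparable to $\delta^2/(1+\delta)$. The second is comparable
to $1+\delta$, and hence to $1+\delta^2/(1+\delta)$.
\end{proof}

\end{document}
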